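\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nG}{\nabla_\Gamma}
\newcommand{\dG}{\operatorname{div}_\Gamma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cE}{\mathcal{E}_\varepsilon}
\newcommand{\cM}{\mathcal{M}_\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
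\newcommand{\Pe}{\mathbb{P}_\varepsilon}

\begin{document}

\title[Sharp thin-film estimates for stationary flows]{Sharp difference estimates for the stationary Navier--Stokes equations in a curved thin domain with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare stationary Navier--Stokes flows in a domain of thickness $\e$ around a closed surface, under the slip boundary conditions, with solutions to the thin-film limit equations. Miura proved a difference estimate of order $\e^{1/4}$ at best, for small limit solutions. We obtain the optimal order, which is $\e$ for bounded forces, and we remove the smallness condition. For generic forces of any size, the bulk and limit solutions correspond one to one and the optimal order holds. For every force, the bulk solutions approach the set of limit solutions at a H\"older rate. This rate cannot be made uniform: for each $m\geq2$ we construct smooth data on the sphere for which it is exactly $\e^{1/m}$. The main tool is an exactly solenoidal extension of surface vector fields.
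\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem settings and outline of the results}
Let $\Gamma\subset\R^3$ be a closed surface, $n$ its outward unit normal, and $g_0<g_1$ two functions on $\Gamma$. Put $g=g_1-g_0$ and, for small $\e>0$,
\[
\Omega_\e=\{y+rn(y)\mid y\in\Gamma,\ \e g_0(y)<r<\e g_1(y)\}.
\]
The boundary $\Gamma_\e$ has two components $\Gamma_\e^i=\{r=\e g_i\}$, $i=0,1$. We study the bulk problem
\begin{equation}\label{E:Bulk}
\left\{\begin{aligned}
-\nu\Delta u^\e+(u^\e\cdot\nabla)u^\e+\nabla p^\e=f^\e,\quad \operatorname{div}u^\e&=0&&\text{in }\Omega_\e,\\
u^\e\cdot n_\e=0,\quad 2\nu P_\e D(u^\e)n_\e+\gamma_\e^iu^\e&=0&&\text{on }\Gamma_\e^i,\ i=0,1,
\end{aligned}\right.
\end{equation}
with a fixed viscosity $\nu>0$ and friction coefficients $\gamma_\e^i\geq0$. Here $D(u)$ is the symmetric part of $\nabla u$, $n_\e$ is the outward unit normal of $\Gamma_\e$, and $P_\e=I_3-n_\e\otimes n_\e$. If $(\gamma_\e^0+\gamma_\e^1)/\e\to\gamma$, the thin-film limit of \eqref{E:Bulk} is the system
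\begin{equation}\label{E:Lim}
\left\{\begin{aligned}
&-2\nu\Bigl\{P\dG[gD_\Gamma(v)]-\frac1g(v\cdot\nG g)\nG g\Bigr\}+\gamma v+g\overline{\nabla}_vv+g\nG q=gf,\\
&\dG(gv)=0
\end{aligned}\right.
\end{equation}
for a tangential vector field $v$ on $\Gamma$; see \cite{Miu20}, and Section \ref{S:Main} for the notation.

Let $M_\tau u$ be the tangential part of the average of $u$ in the thin direction, and let $\Pe$ be the Helmholtz--Leray projection in $\Omega_\e$. Miura \cite[Theorem 2.5]{Miu23} considered forces with
\begin{equation}\label{E:Force}
\|\Pe f^\e\|_{L^2(\Omega_\e)}^2\leq c_1\e^{-1+\alpha},\qquad \|M_\tau\Pe f^\e\|_{H^{-1}(\Gamma,T\Gamma)}^2\leq c_2,
\end{equation}
where $\alpha\in(0,1]$. Under structural assumptions on the domain and the friction, and for $\|v\|_{H^1(\Gamma)}\leq\rho$ with a small $\rho$, he bounded $\|M_\tau u^\e-v\|_{H^1(\Gamma)}$ by a multiple of $\e^{\alpha/4}$ plus the errors in the data. A uniformly bounded force satisfies \eqref{E:Force} with $\alpha=2$, but this estimate gives only $\e^{1/4}$ for it.

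We determine the correct order and describe what happens without smallness. The following summary is restricted to the case $\gamma>0$ for brevity. The full statements are Theorems \ref{T:All}, \ref{T:Reg}, \ref{T:Small}, and \ref{T:Opt}.

\begin{theorem}\label{T:Intro}
Let $\gamma>0$ and $f\in H^{-1}(\Gamma,T\Gamma)$, and let $\cS$ be the set of weak solutions to \eqref{E:Lim}. Assume \eqref{E:Force} with $\alpha\in(0,2]$, and suppose that
\[
\delta(\e)=\e^{\alpha/2}+\Bigl|\frac{\gamma_\e^0+\gamma_\e^1}{\e}-\gamma\Bigr|+\|M_\tau\Pe f^\e-f\|_{H^{-1}(\Gamma,T\Gamma)}\to0\quad\text{as }\e\to0.
\]
\begin{itemize}
\item[(i)] There is $\theta\in(0,1]$ such that, for small $\e$, every weak solution to \eqref{E:Bulk} satisfies
\[
\inf_{v\in\cS}\Bigl(\|M_\tau u^\e-v\|_{H^1(\Gamma)}+\e^{-1/2}\|u^\e-\bar v\|_{L^2(\Omega_\e)}\Bigr)\leq c\,\delta(\e)^\theta,
\]
where $\bar v$ is the extension of $v$ that is constant along the normals.
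\item[(ii)] For $f$ in an open dense set, which contains the forces admitting a solution that is small in the sense of \cite{Miu23}, one can take $\theta=1$. For such $f$ and small $\e$, the problems \eqref{E:Bulk} and \eqref{E:Lim} have the same finite number of solutions.
\item[(iii)] The exponent $\alpha/2$ cannot be increased. No $\theta>0$ is valid in \textup{(i)} for all smooth data, even when $\Gamma$ is the unit sphere.
\end{itemize}
\end{theorem}

The general version of (i) needs none of the structural assumptions of \cite{Miu23}, and it allows forces in the dual of the energy space. When $\gamma=0$ and there are Killing fields preserving $g$, it requires a bound on the Killing component of $M_\tau u^\e$. That bound cannot be omitted (Remark \ref{R:Rot}).

\subsection{Idea of the proof}
In \cite{Miu23} the average of $u^\e$ solves \eqref{E:Lim} up to residual terms that are controlled by $\|u^\e\|_{H^2(\Omega_\e)}$. We use no second derivatives. Instead we work with two maps that preserve the divergence constraints exactly. The first, $\cM$, assigns to a bulk field its flux across the layer. The second, $\cE$, moves a surface field along the level sets of the normalized volume coordinate of $\Omega_\e$.

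Since $\cM\cE$ is the identity, each bulk field splits as $u=\cE v+w$ with $\cM w=0$. We show that the viscous form is block diagonal for this splitting, up to an error of order $\e$ in the energy norm. Solving for $w$ then turns \eqref{E:Bulk} into a perturbation of \eqref{E:Lim} that is of order $\e$ in the Lipschitz norm. The limit equations are given by a quadratic Fredholm map, so (i) follows from the {\L}ojasiewicz inequality and (ii) from the Sard--Smale theorem.

For the second claim in (iii) we need isolated solutions to \eqref{E:Lim} of arbitrarily high multiplicity. We find them near a rigid rotation of the sphere with angular velocity $\lambda$, for a slightly nonconstant $g$. The equations reduce to a scalar balance between the applied torque and the drag caused by the variation of $g$. Each spherical harmonic in $g$ contributes a rational function of $\lambda$ with its own poles. This lets us prescribe any finite number of derivatives of the balance.

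\subsection{Literature overview}
The Navier--Stokes equations in thin domains were studied by Raugel and Sell \cite{RauSel93} for product domains, by Iftimie, Raugel, and Sell \cite{IfRaSe07} for variable thickness, and by Temam and Ziane \cite{TemZia97} for spherical shells. General closed surfaces were treated by Miura \cite{Miu20,Miu21,Miu22}. The uniform Korn inequality in this geometry is due to Lewicka and M\"uller \cite{LewMul11}; we use the form given in \cite{Miu22}.

The work closest to ours, besides \cite{Miu23}, is \cite{Miu25}. There Miura obtained an estimate of order $\e$ for nonstationary weak solutions in a spherical shell by means of the extension $|x|v(x/|x|)$. He named the construction of a suitable extension as a main difficulty for general surfaces. On a spherical shell our $\cE$ is a constant multiple of his extension, and $\cM$ is a weighted average of the kind used in \cite{TemZia97,Miu25}. Wang and Braunstein \cite{WanBra26} proved Mosco convergence of the viscous forms around surfaces of revolution, with a second order rate for the energies of smooth recovery sequences.

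Several other ideas are borrowed. Generic finiteness of the set of stationary flows goes back to Foias and Temam \cite{FoiTem77}. The combination of a finite dimensional reduction with {\L}ojasiewicz's inequalities \cite{Loj59} follows Simon \cite{Sim83}. The persistence of nondegenerate solutions is argued as in \cite{BrRaRa80}. The example in Section \ref{S:Opt} was suggested by the topographic drag mechanism of Charney and DeVore \cite{ChaDeV79}.

\subsection{Organization of this paper}
Section \ref{S:Main} contains the notation and the precise results. The maps $\cM$ and $\cE$ are studied in Section \ref{S:Tool}. Sections \ref{S:Lim} and \ref{S:Bulk} deal with the limit and bulk equations, respectively. The difference estimates are proved in Section \ref{S:Diff}, and their optimality in Section \ref{S:Opt}.

\section{Notations and main results}\label{S:Main}
We always take $\e$ below a threshold determined by $\Gamma$, $g_0$, and $g_1$. The letter $c$ stands for positive constants that do not depend on $\e$. Gradient matrices are written $\nabla u=(\partial_iu_j)_{i,j}$.

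\subsection{Closed surface}
As in \cite{Miu23}, the surface $\Gamma$ is compact, connected, without boundary, and of class $C^5$, and $g_0,g_1\in C^4(\Gamma)$. Let $P=I_3-n\otimes n$. We write $\nG$ and $\dG$ for the tangential gradient and divergence, $W=-\nG n$ for the Weingarten map, $D_\Gamma(v)$ for the symmetric part of $P(\nG v)P$, and $\overline\nabla_\eta v=P(\eta\cdot\nG)v$. The inner product of $L^2(\Gamma)$ is $(\cdot,\cdot)_\Gamma$. The space of tangential $H^1$ fields is $H^1(\Gamma,T\Gamma)$, and its dual is $H^{-1}(\Gamma,T\Gamma)$. On
\[
V=\{v\in H^1(\Gamma,T\Gamma)\mid \dG(gv)=0\},\qquad \|v\|_V=\|v\|_{H^1(\Gamma)},
\]
we define, for a fixed $\gamma\geq0$,
\begin{align*}
a_g(v,\eta)&=2\nu\bigl\{(gD_\Gamma(v),D_\Gamma(\eta))_\Gamma+(g^{-1}v\cdot\nG g,\eta\cdot\nG g)_\Gamma\bigr\}+\gamma(v,\eta)_\Gamma,\\
b_g(v_1,v_2,\eta)&=-(g\,v_1\otimes v_2,\nG\eta)_\Gamma,\qquad
\langle\cF(v),\eta\rangle=a_g(v,\eta)+b_g(v,v,\eta).
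\end{align*}
A force $f\in H^{-1}(\Gamma,T\Gamma)$ defines $F=gf\in V^*$ by $\langle F,\eta\rangle=\langle f,g\eta\rangle$, and every element of $V^*$ arises in this way. The set of weak solutions to \eqref{E:Lim} is $\cS(F)=\cF^{-1}(F)$.

Let $\mathcal K_g=\{k\in H^1(\Gamma,T\Gamma)\mid D_\Gamma(k)=0,\ k\cdot\nG g=0\}$, which is a finite dimensional subspace of $V$. The null space of $a_g$ is
\[
\cN=\mathcal K_g\quad\text{if }\gamma=0,\qquad \cN=\{0\}\quad\text{if }\gamma>0.
\]
Let $\Pi$ be the orthogonal projection onto $\cN$ for the inner product $(g\,\cdot,\cdot)_\Gamma$. We set
\[
\mathbb V_g=V\cap\ker\Pi,\qquad \cN^\circ=\{F\in V^*\mid F|_\cN=0\},\qquad \cS_0(F)=\cS(F)\cap\mathbb V_g.
\]
The following facts are in \cite[Lemmas 2.2 and 4.1--4.4]{Miu23}. There are $c_a,c_b>0$ such that, for $\xi\in\mathbb V_g$, $v_j\in V$, and $k\in\cN$,
\begin{gather}
\|\xi\|_V^2\leq c_aa_g(\xi,\xi),\qquad |b_g(v_1,v_2,v_3)|\leq c_b\|v_1\|_V\|v_2\|_V\|v_3\|_V,\label{E:cab}\\
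b_g(v_1,v_2,v_3)=-b_g(v_1,v_3,v_2),\qquad a_g(v_1,k)=b_g(v_1,v_1,k)=0.\label{E:Skew}
\end{gather}
Thus $\cF$ takes values in $\cN^\circ$. Conversely, $\cS_0(F)\neq\emptyset$ for all $F\in\cN^\circ$ by \cite[Proposition 4.8]{Miu23}. We call $v\in\cS_0(F)$ \emph{nondegenerate} if $\cF'(v)$ is injective on $\mathbb V_g$.

\subsection{Curved thin domain}
Functions on $\Omega_\e$ are regarded as functions of $(y,r)$, where $x=y+rn(y)$, and $\nG$ acts on them at fixed $r$. A bar denotes the extension of a function on $\Gamma$ that is independent of $r$; we omit it for $n$, $P$, $W$, and $g$. We use the normalized quantities
\[
\|u\|_{p,\e}=\e^{-1/p}\|u\|_{L^p(\Omega_\e)},\quad \|u\|_\e=\e^{-1/2}\|u\|_{H^1(\Omega_\e)},\quad (u,\varphi)_\e=\e^{-1}(u,\varphi)_{L^2(\Omega_\e)}.
\]
The space
\[
U_\e=\{u\in H^1(\Omega_\e)^3\mid\operatorname{div}u=0,\ u\cdot n_\e=0\text{ on }\Gamma_\e\}
\]
carries the norm $\|\cdot\|_\e$ and the forms
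\begin{align*}
a_\e(u,\varphi)&=2\nu(D(u),D(\varphi))_\e+\sum_{i=0,1}\frac{\gamma_\e^i}{\e}(u,\varphi)_{L^2(\Gamma_\e^i)},\\
b_\e(u_1,u_2,\varphi)&=-(u_1\otimes u_2,\nabla\varphi)_\e=-b_\e(u_1,\varphi,u_2).
\end{align*}
These are the forms of \cite{Miu23} divided by $\e$. Given $\ell^\e\in U_\e^*$, a weak solution to \eqref{E:Bulk} is an element $u^\e\in U_\e$ with
\begin{equation}\label{E:Weak}
a_\e(u^\e,\varphi)+b_\e(u^\e,u^\e,\varphi)=\ell^\e(\varphi)\quad\text{for all }\varphi\in U_\e.
\end{equation}
A force $f^\e\in L^2(\Omega_\e)^3$ corresponds to $\ell^\e=(f^\e,\cdot)_\e$.

Let $B=(I_3-rW)^{-1}$ and $J=\det(I_3-rW)$. The averages we use are
\[
M\varphi=\frac1{\e g}\int_{\e g_0}^{\e g_1}\varphi\,dr,\qquad M_\tau u=PMu,\qquad \cM u=M(JBPu).
\]
For $\eta\in V$ we define
\begin{equation}\label{E:Ext}
\cE\eta=\frac1{\mu}(I_3-rW)\bar\eta-\frac{\e g}{J}(\bar\eta\cdot\nG\vartheta)\,n,\quad \mu=MJ,\quad \vartheta=\frac1{\e g\mu}\int_{\e g_0}^rJ(y,t)\,dt.
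\end{equation}
In Section \ref{S:Tool} we show that $\cM\colon U_\e\to V$ and $\cE\colon V\to U_\e$. Let $Z_\e\subset U_\e$ be the kernel of $\cM$.

\subsection{Main results}
Let $F^\e=\ell^\e\circ\cE\in V^*$. We measure the data by
\[
\kappa_\e=\e+\Bigl|\frac{\gamma_\e^0+\gamma_\e^1}{\e}-\gamma\Bigr|,\qquad \delta_\e=\kappa_\e+\|F^\e-F\|_{V^*},\qquad \omega_\e=\|\ell^\e|_{Z_\e}\|_{Z_\e^*}.
\]
If $F=gf$ and $f^\e$ satisfies \eqref{E:Force} with $\alpha\in(0,2]$, then Lemma \ref{L:Force} gives
\begin{equation}\label{E:Data}
\delta_\e+\omega_\e\leq c\,\delta(\e),
\end{equation}
with $\delta(\e)$ as in Theorem \ref{T:Intro}. The difference of $u\in U_\e$ and $v\in V$ is measured by
\[
d_\e(u,v)=\|M_\tau u-v\|_{H^1(\Gamma)}+\|u-\bar v\|_{2,\e},\qquad d_\e'(u,v)=\bigl\|\nabla u-\overline{G(v)}\bigr\|_{2,\e},
\]
where
\[
G(v)=\nG v+n\otimes\bigl\{-Wv+g^{-1}(v\cdot\nG g)n\bigr\}.
\]
The sum $d_\e+d_\e'$ controls all the differences estimated in \cite[Theorems 2.5 and 2.6]{Miu23}.

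\begin{theorem}\label{T:All}
Let $F\in\cN^\circ$ and $R>0$. There exist $\theta\in(0,1]$ and $c,\delta_0>0$ with the following property. If $\delta_\e\leq\delta_0$, $\omega_\e\leq R$, and $u^\e$ is a weak solution to \eqref{E:Bulk} with $\|\Pi M_\tau u^\e\|_{L^2(\Gamma)}\leq R$, then some $v\in\cS(F)$ satisfies
\begin{equation}\label{E:Main}
d_\e(u^\e,v)\leq c\,\delta_\e^\theta,\qquad d_\e'(u^\e,v)\leq c(\delta_\e^\theta+\omega_\e).
\end{equation}
One can choose $v\in\cS_0(F)$ if $\delta_\e$ is replaced in \eqref{E:Main} by $\delta_\e+\|\Pi M_\tau u^\e\|_{L^2(\Gamma)}$. For $F$ in a residual subset of $\cN^\circ$, both statements hold with $\theta=1$ for every $R$.
\end{theorem}

\begin{remark}\label{R:Rot}
The condition on $\Pi M_\tau u^\e$ is void if $\cN=\{0\}$, but it is needed in general. In the shell $1<|x|<1+\e$, without force and friction, $u^\e=\lambda e_3\times x$ is a solution for every $\lambda>0$. Here $\delta_\e=\e$ and $\omega_\e=0$, while $\|u^\e-\bar v\|_{2,\e}\geq c\lambda\e$ for all $v$.
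\end{remark}

For the next two results we recall the conditions of \cite{Miu23}. Let $\cR$ be the space of fields $a\times x+b$ that are tangent to $\Gamma$. Let $\cR_0$, $\cR_1$, and $\cR_g$ consist of its elements that are orthogonal on $\Gamma$ to $\nG g_0$, $\nG g_1$, and $\nG g$, respectively. The conditions are:
\begin{itemize}
\item[(A1)] $\gamma>0$, and $\gamma_\e^i\geq c\e$ for one fixed $i$ and all $\e$;
\item[(A2)] $\mathcal K_g=\{0\}$;
\item[(A3)] $\cR_g=\cR_0\cap\cR_1$, $\cR_g|_\Gamma=\mathcal K_g$, and $\gamma_\e^0=\gamma_\e^1=0$.
\end{itemize}

\begin{assumption}\label{A:B}
Either $\cN=\{0\}$, or else $\gamma=0$, (A3) holds, and $\ell^\e$ vanishes on $\cR_g$. In the first case every weak solution to \eqref{E:Bulk} is called \emph{admissible}. In the second case the admissible solutions are those orthogonal to $\cR_g$ in $L^2(\Omega_\e)^3$.
\end{assumption}

\begin{theorem}\label{T:Reg}
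Under Assumption \ref{A:B}, let $F\in\cN^\circ$ and $R>0$.
\begin{itemize}
\item[(i)] Let $v\in\cS_0(F)$ be nondegenerate. There exist $r_0,\delta_0,c>0$ such that, if $\delta_\e\leq\delta_0$ and $\omega_\e\leq R$, exactly one admissible solution satisfies $\|M_\tau u^\e-v\|_{H^1(\Gamma)}\leq r_0$. For this solution \eqref{E:Main} holds with $\theta=1$.
\item[(ii)] The set $\mathcal O$ of those $F$ for which all elements of $\cS_0(F)$ are nondegenerate is open and dense in $\cN^\circ$. If $F\in\mathcal O$, then $\cS_0(F)$ is finite, and for small $\delta_0$ the solutions given by \textup{(i)} are distinct and exhaust the admissible solutions.
\end{itemize}
\end{theorem}

In the setting of \cite{Miu23} the constant is uniform in the data.

\begin{theorem}\label{T:Small}
Suppose that $\gamma_\e^0,\gamma_\e^1\leq c\e$ and that one of \textup{(A1)--(A3)} holds. Let $f^\e$ satisfy \eqref{E:Force} with $\alpha\in(0,2]$, and let $u^\e$ be a weak solution to \eqref{E:Bulk}. In case \textup{(A3)}, suppose that $f^\e$ and $u^\e$ are orthogonal to $\cR_g$. Let $f\in H^{-1}(\Gamma,T\Gamma)$ and $v\in\cS_0(gf)$, with $\|v\|_V\leq\rho<(c_ac_b)^{-1}$. Then, for all small $\e$,
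\[
d_\e(u^\e,v)+d_\e'(u^\e,v)\leq c\Bigl(\e^{\alpha/2}+\Bigl|\frac{\gamma_\e^0+\gamma_\e^1}{\e}-\gamma\Bigr|+\|M_\tau\Pe f^\e-f\|_{H^{-1}(\Gamma,T\Gamma)}\Bigr),
\]
where $c$ depends on $c_1$, $c_2$, and $\rho$, but not otherwise on $f^\e$, $u^\e$, $f$, or $v$.
\end{theorem}

In case (A3) the projection $\Pe$ of \cite{Miu23} also removes the component in $\cR_g$. It agrees with ours on the forces considered here.

\begin{theorem}\label{T:Opt}
Let $\Gamma=S^2$, $g_0=0$, $\gamma_\e^0=\gamma\e$, and $\gamma_\e^1=0$.
\begin{itemize}
\item[(i)] Let $g=1$, $\gamma\geq0$, and $\alpha\in(0,2]$. There are forces $f^\e$ as in Theorem \ref{T:Small}, with $M_\tau\Pe f^\e=0$, such that admissible solutions exist and all of them satisfy $\|M_\tau u^\e\|_{L^2(\Gamma)}\geq c\e^{\alpha/2}$ for small $\e$.
\item[(ii)] For every integer $m\geq2$ there exist a positive polynomial $g$, a constant $\gamma>0$, a smooth force $f$, an isolated point $v_0$ of $\cS(gf)$, and forces $f_\pm^\e=\Pe f_\pm^\e$ with
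\[
\|f_\pm^\e\|_{L^2(\Omega_\e)}^2\leq c\e,\qquad \|M_\tau f_\pm^\e-f\|_{L^2(\Gamma)}\leq c\e,
\]
such that the following holds for small $\e$. For the force $f_+^\e$ there is a weak solution with
\[
c^{-1}\e^{1/m}\leq\dist_{H^1(\Gamma)}\bigl(M_\tau u^\e,\cS(gf)\bigr)\leq c\e^{1/m}.
\]
If $m$ is even, then for the force $f_-^\e$ no weak solution has $M_\tau u^\e$ in a certain fixed $H^1$-neighborhood of $v_0$.
\end{itemize}
\end{theorem}

Part (i), with $f=v=0$, shows that Theorem \ref{T:Small} is sharp for each $\alpha$. The data in (ii) have $\delta_\e+\omega_\e\leq c\e$ and satisfy every hypothesis of \cite[Theorem 2.5]{Miu23} except the smallness of $v$. Hence neither the dependence of $\theta$ on the data in Theorem \ref{T:All} nor the nondegeneracy in Theorem \ref{T:Reg}\,(i) can be dropped. Theorem \ref{T:Intro} follows from these results, \eqref{E:Data}, and Lemma \ref{L:Small}, because the map $f\mapsto gf$ onto $V^*$ is continuous and open.

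\section{Fundamental tools}\label{S:Tool}

\subsection{Inequalities on the thin domain}
In the coordinates $(y,r)$ we have
\begin{equation}\label{E:Coord}
dx=J\,dr\,d\mathcal H^2(y),\qquad \nabla\varphi=B\nG\varphi+(\partial_r\varphi)n,\qquad |J-1|+|B-I_3|\leq c\e.
\end{equation}
It follows that $\|M\varphi\|_{L^p(\Gamma)}\leq c\|\varphi\|_{p,\e}$, $\|\bar\eta\|_{p,\e}\leq c\|\eta\|_{L^p(\Gamma)}$, $\|\bar\eta\|_\e\leq c\|\eta\|_{H^1(\Gamma)}$, and
\begin{equation}\label{E:Pair}
|(\varphi,\bar\eta)_\e-(gM\varphi,\eta)_\Gamma|\leq c\e\|\varphi\|_{2,\e}\|\eta\|_{L^2(\Gamma)}.
\end{equation}
If $X(y,r)$ is tangential and $\chi(y,r)$ is scalar, then testing with $C_c^\infty(\Omega_\e)$ and using \eqref{E:Coord} gives
\begin{equation}\label{E:Div}
J\operatorname{div}[(I_3-rW)X+\chi n]=\dG(JX)+\partial_r(J\chi).
\end{equation}
On $\Gamma_\e^i$ we have $n_\e=\pm n+O(\e)$, and the area element is $(1+O(\e))\,d\mathcal H^2(y)$.

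We quote two inequalities, valid for $\varphi\in H^1(\Omega_\e)$ and $u\in U_\e$:
\begin{align}
\|\varphi\|_{6,\e}&\leq c\|\varphi\|_\e^{2/3}\bigl(\|\varphi\|_{2,\e}+\e\|\partial_r\varphi\|_{2,\e}\bigr)^{1/3},\label{E:Sob}\\
\|u\|_\e^2&\leq c\bigl(\|D(u)\|_{2,\e}^2+\|u\|_{L^2(\Gamma_\e)}^2\bigr).\label{E:Korn}
\end{align}
The first is \cite[Lemma 3.6]{Miu23}. The second is \cite[Theorem 2.4]{Miu22} applied with both friction coefficients equal to $\e$, so it requires no condition on the geometry. From \eqref{E:Sob} and $\|\varphi\|_{4,\e}\leq\|\varphi\|_{2,\e}^{1/4}\|\varphi\|_{6,\e}^{3/4}$ we get
\begin{equation}\label{E:L4}
\|\varphi\|_{4,\e}\leq c\|\varphi\|_\e,\qquad \|\varphi\|_{4,\e}\leq c\e^{1/2}\bigl(\|\varphi\|_\e+\e^{-1}\|\varphi\|_{2,\e}\bigr).
\end{equation}

\subsection{Average operators}
The first lemma is standard; compare \cite[Section 6]{Miu21}.

\begin{lemma}\label{L:Ave}
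For $\varphi\in H^1(\Omega_\e)$ and $u\in U_\e$,
\begin{align}
\bigl\|\varphi-\overline{M\varphi}\bigr\|_{2,\e}+\sum_{i=0,1}\|\varphi(\cdot,\e g_i)-M\varphi\|_{L^2(\Gamma)}&\leq c\e\|\partial_r\varphi\|_{2,\e},\label{E:Poin}\\
\|\nG M\varphi-M(P\nabla\varphi)\|_{L^2(\Gamma)}&\leq c\e\|\nabla\varphi\|_{2,\e},\label{E:Comm}\\
\|u\cdot n\|_{2,\e}&\leq c\e\|u\|_\e.\label{E:Nor}
\end{align}
\end{lemma}

\begin{proof}
The bound $|\varphi(y,r)-M\varphi(y)|\leq\e gM(|\partial_r\varphi|)(y)$ gives \eqref{E:Poin}. With $h_s=g_0+sg$ we have $M\varphi(y)=\int_0^1\varphi(y+\e h_sn)\,ds$. The tangential gradient of the integrand is $P\nabla\varphi-\e h_sW\nabla\varphi+\e(\partial_r\varphi)\nG h_s$, which gives \eqref{E:Comm}. Finally, $|u\cdot n|\leq c\e|u|$ on $\Gamma_\e^0$, and $\|u(\cdot,\e g_0)\|_{L^2(\Gamma)}\leq c\|u\|_\e$ by \eqref{E:Poin}. Applying \eqref{E:Poin} to $u\cdot n$, we obtain \eqref{E:Nor}.
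\end{proof}

\begin{lemma}\label{L:Flux}
Let $u\in U_\e$ and $v=\cM u$. Then $v\in V$, $\|v\|_V\leq c\|u\|_\e$, and
\begin{align}
\|v-M_\tau u\|_{H^1(\Gamma)}&\leq c\e\|u\|_\e,\label{E:F1}\\
\|u-\bar v\|_{2,\e}+\e^{1/2}\|u-\bar v\|_{4,\e}+\sum_{i=0,1}\|u(\cdot,\e g_i)-v\|_{L^2(\Gamma)}&\leq c\e\|u\|_\e,\label{E:F2}\\
\|PM(D(u))P-D_\Gamma(v)\|_{L^2(\Gamma)}&\leq c\e\|u\|_\e.\label{E:F3}
\end{align}
\end{lemma}

\begin{proof}
We have $v-M_\tau u=M\varphi$ with $\varphi=(JB-I_3)Pu$. The matrix $JB-I_3$ and its tangential derivatives are $O(\e)$, and its $r$-derivative is bounded. Hence $|\varphi|+|P\nabla\varphi|+\e|\nabla\varphi|\leq c\e(|u|+|\nabla u|)$, and \eqref{E:F1} follows from \eqref{E:Comm}. Since \eqref{E:Comm} also gives $\|Mu\|_{H^1(\Gamma)}\leq c\|u\|_\e$, we get $\|v\|_{H^1(\Gamma)}\leq c\|u\|_\e$. The field $v$ is tangential, and for $q\in C^1(\Gamma)$,
\[
0=(u,\nabla\bar q)_\e=\bigl(u,B\,\overline{\nG q}\bigr)_\e=(gv,\nG q)_\Gamma.
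\]
Thus $v\in V$. Next, $Mu=M_\tau u+(Mu\cdot n)n$, so \eqref{E:F2} follows from \eqref{E:Poin}, \eqref{E:Nor}, \eqref{E:F1}, and \eqref{E:L4}. The same decomposition gives
\[
(\nG Mu)P=(\nG M_\tau u)P-(Mu\cdot n)W.
\]
By \eqref{E:Comm}, \eqref{E:Nor}, and \eqref{E:F1}, the matrices $PM(\nabla u)P$ and $(\nG v)P$ therefore differ by at most $c\e\|u\|_\e$ in $L^2(\Gamma)$. Taking symmetric parts yields \eqref{E:F3}.
\end{proof}

\subsection{Extension of surface vector fields}

\begin{lemma}\label{L:Ext}
Let $\eta\in V$. Then $\cE\eta\in U_\e$, $\cM\cE\eta=\eta$, and almost everywhere in $\Omega_\e$,
\begin{equation}\label{E:ExtEst}
|\cE\eta-\bar\eta|\leq c\e|\bar\eta|,\qquad \bigl|\nabla\cE\eta-\overline{G(\eta)}\bigr|\leq c\e\bigl(|\bar\eta|+|\overline{\nG\eta}|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $s=(r-\e g_0)/(\e g)\in[0,1]$. As functions of $(y,s)$, the quotients $(J-1)/\e$, $(\mu-1)/\e$, and $(\vartheta-s)/\e$ are bounded in $C^2(\Gamma\times[0,1])$ uniformly in $\e$. Since $\nG s=-g^{-1}(\nG g_0+s\nG g)$, we have
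\[
\Psi:=-\frac{\e g}{J}\nG\vartheta=\e(\nG g_0+s\nG g)+\e^2\Psi_1(y,s),
\]
with $\Psi_1$ uniformly bounded in $C^1(\Gamma\times[0,1])$. Because $\partial_rs=1/(\e g)$, it follows that
\[
|\Psi|+|\nG\Psi|+|\partial_r\Psi-g^{-1}\nG g|\leq c\e.
\]
Differentiating $\cE\eta=\mu^{-1}(I_3-rW)\bar\eta+(\bar\eta\cdot\Psi)n$ by means of \eqref{E:Coord}, we obtain \eqref{E:ExtEst}. In particular $\cE\eta\in H^1(\Omega_\e)^3$.

Now $\partial_r\vartheta=J/(\e g\mu)$, so \eqref{E:Coord} and \eqref{E:Ext} give $\cE\eta\cdot\nabla\vartheta=0$. The components of $\Gamma_\e$ are the level sets $\vartheta=0$ and $\vartheta=1$, and hence $\cE\eta\cdot n_\e=0$. By \eqref{E:Div},
\[
J\operatorname{div}\cE\eta=\e\dG(g\eta\,\partial_r\vartheta)-\e\,\partial_r(g\eta\cdot\nG\vartheta)=\e\dG(g\eta)\,\partial_r\vartheta=0.
\]
Finally, $\cM\cE\eta=\mu^{-1}(MJ)\eta=\eta$.
\end{proof}

Consequently each $u\in U_\e$ has a unique decomposition
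\begin{equation}\label{E:Split}
u=\cE v+w,\qquad v=\cM u\in V,\quad w\in Z_\e,
\end{equation}
and $\|u\|_\e$ is equivalent to $\|v\|_V+\|w\|_\e$ uniformly in $\e$. By \eqref{E:F1}, \eqref{E:F2}, and \eqref{E:ExtEst}, every $v'\in V$ satisfies
\begin{equation}\label{E:Transfer}
\begin{aligned}
d_\e(u,v')&\leq c(\|v-v'\|_V+\e\|u\|_\e),\\
d_\e'(u,v')&\leq c(\|v-v'\|_V+\e\|u\|_\e+\|w\|_\e).
\end{aligned}
\end{equation}
We also note that $(\nG\eta)n=W\eta$ and $\dG\eta=-g^{-1}\eta\cdot\nG g$ for $\eta\in V$. Therefore
\begin{equation}\label{E:G}
G(\eta)=P(\nG\eta)P+(W\eta)\otimes n-n\otimes(W\eta)+g^{-1}(\eta\cdot\nG g)\,n\otimes n,
\end{equation}
and the symmetric part of $G(\eta)$ is $D_\Gamma(\eta)-(\dG\eta)\,n\otimes n$.

\section{Weak solutions to the limit equations}\label{S:Lim}
Define $\cF_0\colon V\to V^*$ by $\cF_0(v)=\cF(v)+(g\Pi v,\cdot)_\Gamma$. By \eqref{E:cab} and \eqref{E:Skew},
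\[
\langle\cF_0(v),v\rangle\geq c\|v\|_V^2,\qquad \cF_0^{-1}(F)=\cS_0(F)\quad\text{for }F\in\cN^\circ.
\]
Since $V$ embeds compactly in $L^4(\Gamma)^3$, each $\cG\in\{\cF,\cF_0\}$ is the sum of a linear isomorphism and a compact polynomial map of degree two. Hence $\cG'(v)$ is Fredholm of index zero. Moreover, a bounded sequence $(v_j)$ for which $\cG(v_j)$ converges has a convergent subsequence. Testing with $\cN$ shows that $v\in\cS_0(F)$ is nondegenerate if and only if $\cF_0'(v)$ is an isomorphism.

\begin{lemma}\label{L:Loj}
Let $\cG\in\{\cF,\cF_0\}$, $F\in\cN^\circ$, and $R>0$. There exist $\theta\in(0,1]$ and $c>0$ such that
\begin{equation}\label{E:Loj}
\dist_V\bigl(v,\cG^{-1}(F)\bigr)\leq c\|\cG(v)-F\|_{V^*}^\theta\quad\text{whenever }\|v\|_V\leq R.
\end{equation}
\end{lemma}

\begin{proof}
The part of $\cG^{-1}(F)$ in the closed ball is compact. On the complement in the ball of any open neighborhood of this part, $\|\cG(v)-F\|_{V^*}$ is bounded below. It therefore suffices to prove \eqref{E:Loj} near a given $v_0\in\cG^{-1}(F)$.

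Choose a finite rank operator $T\colon V\to V^*$ such that $\cG'(v_0)+T$ is invertible. Then $H(v)=\cG(v)-F+T(v-v_0)$ has an analytic inverse near $H(v_0)=0$. For small $\xi$ in the finite dimensional space $T(V)$, set
\[
\phi(\xi)=\cG(H^{-1}\xi)-F=\xi-T(H^{-1}\xi-v_0)\in T(V).
\]
The map $\phi$ is analytic and $\phi(0)=0$. The {\L}ojasiewicz inequality \cite{Loj59} states that $\dist(\xi,\phi^{-1}(0))\leq c\|\phi(\xi)\|^\theta$ near $0$, for some $\theta\in(0,1]$.

Given $v$ near $v_0$, let $\xi=T(v-v_0)$. Since $H(v)-\xi=\cG(v)-F$, we have
\[
\|v-H^{-1}\xi\|_V\leq c\|\cG(v)-F\|_{V^*},\quad\text{and hence}\quad\|\phi(\xi)\|_{V^*}\leq c\|\cG(v)-F\|_{V^*}.
\]
The Lipschitz map $H^{-1}$ sends the zeros of $\phi$ into $\cG^{-1}(F)$, so \eqref{E:Loj} follows.
\end{proof}

\begin{lemma}\label{L:Gen}
The set $\mathcal O$ is open and dense in $\cN^\circ$, and $\cS_0(F)$ is finite for $F\in\mathcal O$. For $F$ in a residual subset of $\cN^\circ$, the estimate \eqref{E:Loj} holds with $\theta=1$ for both choices of $\cG$ and all $R$.
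\end{lemma}

\begin{proof}
The maps $\cF\colon\mathbb V_g\to\cN^\circ$ and $\cF\colon V\to\cN^\circ$ are smooth Fredholm maps between separable Hilbert spaces, of index $0$ and $\dim\cN$. By the Sard--Smale theorem \cite{Sma65}, the regular values of each form a residual set. The first map is proper, and $\mathcal O$ is its set of regular values. Thus $\mathcal O$ is also open, and the fibers over $\mathcal O$ are compact and discrete. If $F$ is a regular value of both maps, the local estimate in the previous proof holds with $\theta=1$. This follows from the inverse function theorem for $\cF_0$ and from the submersion theorem for $\cF$.
\end{proof}

\begin{lemma}\label{L:Small}
Let $v\in\cS_0(F)$ with $\|v\|_V\leq\rho<(c_ac_b)^{-1}$. Then
\[
\|v'-v\|_V\leq c\|\cF_0(v')-F\|_{V^*}\quad\text{for all }v'\in V,
\]
with $c$ independent of $F$, $v$, and $v'$. In particular, $\cS_0(F)=\{v\}$ and $F\in\mathcal O$.
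\end{lemma}

\begin{proof}
Let $\xi=v'-v$, $\xi_0=\xi-\Pi\xi$, and $h=\cF_0(v')-\cF_0(v)$. Testing $h$ with $\Pi\xi$ gives $\|\Pi\xi\|_V\leq c\|h\|_{V^*}$. Testing it with $\xi$ and using \eqref{E:cab} and \eqref{E:Skew}, we get
\[
\langle h,\xi\rangle\geq a_g(\xi_0,\xi_0)+b_g(\xi,v,\xi)\geq(c_a^{-1}-c_b\rho)\|\xi_0\|_V^2-c\|\Pi\xi\|_V\|\xi\|_V.
\]
Hence $\|\xi\|_V^2\leq c\|h\|_{V^*}\|\xi\|_V$. Letting $v'\to v$ shows that $\cF_0'(v)$ is injective.
\end{proof}

\section{Estimates for solutions to the bulk equations}\label{S:Bulk}

\subsection{Bilinear and trilinear forms}
The estimates of this subsection involve only $H^1$-norms.

\begin{lemma}\label{L:Bil}
Let $u=\cE v+w$ and $\varphi=\cE\eta+\zeta$ be decomposed as in \eqref{E:Split}. Then
\begin{gather}
|a_\e(u,\varphi)-a_g(v,\eta)-2\nu(D(w),D(\zeta))_\e|\leq c\kappa_\e\|u\|_\e\|\varphi\|_\e,\label{E:Bil}\\
\|w\|_\e\leq c\|D(w)\|_{2,\e}.\label{E:KornZ}
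\end{gather}
\end{lemma}

\begin{proof}
By \eqref{E:ExtEst}, \eqref{E:G}, and \eqref{E:Pair}, the product $(D(u),D(\cE\eta))_\e$ equals
\[
\bigl(gM(D(u)),\,D_\Gamma(\eta)-(\dG\eta)\,n\otimes n\bigr)_\Gamma
\]
up to an error of at most $c\e\|u\|_\e\|\eta\|_V$. Let $\Sigma=PM(D(u))P$. Since $D(u)$ is trace free, $M(D(u)):n\otimes n=-\operatorname{tr}\Sigma$. The last display is therefore
\[
(g\Sigma,D_\Gamma(\eta))_\Gamma+(g\operatorname{tr}\Sigma,\dG\eta)_\Gamma.
\]
By \eqref{E:F3} we may replace $\Sigma$ by $D_\Gamma(v)$, whose trace is $\dG v=-g^{-1}v\cdot\nG g$. Thus
\begin{equation}\label{E:Visc}
|2\nu(D(u),D(\cE\eta))_\e-a_g(v,\eta)+\gamma(v,\eta)_\Gamma|\leq c\e\|u\|_\e\|\eta\|_V.
\end{equation}
We now write
\[
(D(u),D(\varphi))_\e=(D(u),D(\cE\eta))_\e+(D(\zeta),D(\cE v))_\e+(D(w),D(\zeta))_\e
\]
and apply \eqref{E:Visc} to the first two terms, recalling that $\cM\zeta=0$. For the friction terms, \eqref{E:F2} gives
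\[
|(u,\varphi)_{L^2(\Gamma_\e^i)}-(v,\eta)_\Gamma|\leq c\e\|u\|_\e\|\varphi\|_\e.
\]
Since $(\gamma_\e^0+\gamma_\e^1)/\e\leq\gamma+\kappa_\e$, this proves \eqref{E:Bil}. Lastly, $\|w\|_{L^2(\Gamma_\e)}\leq c\e\|w\|_\e$ by \eqref{E:F2}, so \eqref{E:KornZ} follows from \eqref{E:Korn}.
\end{proof}

\begin{lemma}\label{L:Tri}
For $u_1,u_2\in U_\e$, $\eta\in V$, and $\zeta\in Z_\e$,
\begin{align}
|b_\e(u_1,u_2,\cE\eta)-b_g(\cM u_1,\cM u_2,\eta)|&\leq c\e\|u_1\|_\e\|u_2\|_\e\|\eta\|_V,\label{E:T1}\\
|b_\e(u_1,\cE\eta,\zeta)|&\leq c\e\|u_1\|_\e\|\eta\|_V\|\zeta\|_\e,\label{E:T2}\\
|b_\e(u_1,u_2,\zeta)|&\leq c\e^{1/2}\|u_1\|_\e\|u_2\|_\e\|\zeta\|_\e.\label{E:T3}
\end{align}
\end{lemma}

\begin{proof}
To prove \eqref{E:T1}, normalize the three norms on its right-hand side to one. By \eqref{E:L4} and \eqref{E:ExtEst}, replacing $\nabla\cE\eta$ by $\overline{G(\eta)}$ in $b_\e(u_1,u_2,\cE\eta)$ costs $O(\e)$. The last three terms of \eqref{E:G} contribute at most
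\[
c\bigl(\|u_1\cdot n\|_{2,\e}\|u_2\|_{4,\e}+\|u_1\|_{4,\e}\|u_2\cdot n\|_{2,\e}\bigr)\|\eta\|_{L^4(\Gamma)}\leq c\e,
\]
by \eqref{E:Nor}. Hence, by \eqref{E:Pair},
\[
b_\e(u_1,u_2,\cE\eta)=-\bigl(gPM(u_1\otimes u_2)P,\nG\eta\bigr)_\Gamma+O(\e).
\]
Let $v_j=\cM u_j$ and $u_j'=u_j-\bar v_j$. Then
\[
PM(u_1\otimes u_2)P-v_1\otimes v_2=v_1\otimes(M_\tau u_2-v_2)+(M_\tau u_1-v_1)\otimes v_2+PM(u_1'\otimes u_2')P.
\]
The first two terms on the right are $O(\e)$ in $L^2(\Gamma)$, by \eqref{E:F1} and $H^1(\Gamma)\subset L^4(\Gamma)$. So is the third, because $\|u_j'\|_{4,\e}\leq c\e^{1/2}$ by \eqref{E:F2}. This proves \eqref{E:T1}.

Since $b_\e(u_1,\cE\eta,\zeta)=-b_\e(u_1,\zeta,\cE\eta)$ and $\cM\zeta=0$, the bound \eqref{E:T2} is a case of \eqref{E:T1}. Finally, $|b_\e(u_1,u_2,\zeta)|\leq\|u_1\|_{4,\e}\|\zeta\|_{4,\e}\|\nabla u_2\|_{2,\e}$, and \eqref{E:F2} gives \eqref{E:T3}.
\end{proof}

\begin{lemma}\label{L:Force}
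If $\ell^\e=(f^\e,\cdot)_\e$ with $f^\e\in L^2(\Omega_\e)^3$, then
\[
\omega_\e+\|F^\e-gM_\tau\Pe f^\e\|_{V^*}\leq c\e^{1/2}\|\Pe f^\e\|_{L^2(\Omega_\e)}.
\]
\end{lemma}

\begin{proof}
For $\varphi\in U_\e$ we have $\ell^\e(\varphi)=(\Pe f^\e,\varphi)_\e$. By \eqref{E:F2} and \eqref{E:Pair},
\[
|\ell^\e(\varphi)-(gM_\tau\Pe f^\e,\cM\varphi)_\Gamma|\leq c\e\|\Pe f^\e\|_{2,\e}\|\varphi\|_\e.
\]
It remains to take $\varphi\in Z_\e$ and $\varphi=\cE\eta$.
\end{proof}

\subsection{Solutions to the bulk equations}

\begin{proposition}\label{P:Res}
Every weak solution $u=\cE v+w$ to \eqref{E:Bulk} satisfies
\begin{align}
\|\cF(v)-F^\e\|_{V^*}&\leq c\bigl(\kappa_\e\|u\|_\e+\e\|u\|_\e^2\bigr),\label{E:ResV}\\
\|w\|_\e&\leq c\bigl(\omega_\e+\kappa_\e\|u\|_\e+\e\|u\|_\e\|v\|_V\bigr).\label{E:ResW}
\end{align}
If $\kappa_\e$ is sufficiently small, then also
\begin{equation}\label{E:Apri}
\|u\|_\e\leq c\bigl(\|F^\e\|_{V^*}+\omega_\e+\|\Pi M_\tau u\|_{L^2(\Gamma)}\bigr).
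\end{equation}
\end{proposition}

\begin{proof}
Taking $\varphi=\cE\eta$ in \eqref{E:Weak} and using \eqref{E:Bil} and \eqref{E:T1}, we get \eqref{E:ResV}. Next take $\varphi=w$. Since $b_\e(u,u,w)=b_\e(u,\cE v,w)$, the estimates \eqref{E:Bil}, \eqref{E:KornZ}, and \eqref{E:T2} give \eqref{E:ResW}. Finally, \eqref{E:cab}, \eqref{E:F1}, and Lemma \ref{L:Bil} show that
\begin{align*}
\|u\|_\e^2&\leq c\bigl(a_g(v,v)+2\nu\|D(w)\|_{2,\e}^2+\|\Pi v\|_{L^2(\Gamma)}^2\bigr)\\
&\leq c\bigl(a_\e(u,u)+\|\Pi M_\tau u\|_{L^2(\Gamma)}^2+\kappa_\e\|u\|_\e^2\bigr).
\end{align*}
Since $a_\e(u,u)=\ell^\e(u)=\langle F^\e,v\rangle+\ell^\e(w)$, we obtain \eqref{E:Apri}.
\end{proof}

Suppose now that Assumption \ref{A:B} holds. If $\cN\neq\{0\}$, choose a basis $\{\varrho_j\}$ of $\cR_g$ whose restrictions to $\Gamma$ are orthonormal for $(g\,\cdot,\cdot)_\Gamma$. If $\cN=\{0\}$, let this family be empty. By \eqref{E:Pair}, \eqref{E:F2}, and $|\varrho_j(x)-\varrho_j(y)|\leq c\e$,
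\begin{equation}\label{E:Rig}
|(u,\varrho_j)_\e-(g\cM u,\varrho_j)_\Gamma|\leq c\e\|u\|_\e\quad\text{for }u\in U_\e.
\end{equation}
Together with \eqref{E:F1} and \eqref{E:Apri}, this shows that admissible solutions satisfy
\begin{equation}\label{E:Adm}
\|\Pi M_\tau u\|_{L^2(\Gamma)}\leq c\e\|u\|_\e,\qquad \|u\|_\e\leq c(\|F^\e\|_{V^*}+\omega_\e),
\end{equation}
the second bound being valid for small $\kappa_\e$.

\begin{proposition}\label{P:Red}
Under Assumption \ref{A:B}, let $R>0$ and $\mathcal B_R=\{v\in V\mid\|v\|_V\leq R\}$. There exist $c,\kappa_0>0$, independent of $\ell^\e$, such that the following holds if $\kappa_\e\leq\kappa_0$ and $\omega_\e\leq R$. There is a map $\cQ_\e\colon\mathcal B_R\to V^*$ with
\[
\|\cQ_\e(v)\|_{V^*}\leq c\kappa_\e,\qquad \|\cQ_\e(v)-\cQ_\e(v')\|_{V^*}\leq c\kappa_\e\|v-v'\|_V,
\]
such that $\cM$ is a bijection from the admissible solutions $u$ with $\cM u\in\mathcal B_R$ onto the solutions $v\in\mathcal B_R$ of
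\begin{equation}\label{E:Red}
\cF_0(v)=F^\e+\cQ_\e(v).
\end{equation}
\end{proposition}

\begin{proof}
Let $p_\e(u,\varphi)=\sum_j(u,\varrho_j)_\e(\varphi,\varrho_j)_\e$. Under (A3) we have $\varrho_j\in U_\e$ and $a_\e(u,\varrho_j)=b_\e(u,u,\varrho_j)=0$ for all $u\in U_\e$; see \cite[Lemma 5.5]{Miu23} and its proof. Also $\ell^\e(\varrho_j)=0$. Testing with the $\varrho_j$, we see that the admissible solutions are exactly the solutions of
\begin{equation}\label{E:Mod}
a_\e(u,\varphi)+p_\e(u,\varphi)+b_\e(u,u,\varphi)=\ell^\e(\varphi)\quad\text{for all }\varphi\in U_\e.
\end{equation}
Define $A\colon Z_\e\to Z_\e^*$ by $\langle Aw,\zeta\rangle=2\nu(D(w),D(\zeta))_\e$. By \eqref{E:KornZ}, its inverse is bounded uniformly in $\e$. By \eqref{E:Bil}, \eqref{E:T1}, \eqref{E:T3}, and \eqref{E:Rig}, the equation \eqref{E:Mod} for $u=\cE v+w$ takes the form
\[
\cF_0(v)+Q_1(u)=F^\e\ \text{ in }V^*,\qquad Aw+Q_2(u)=\ell^\e|_{Z_\e}\ \text{ in }Z_\e^*.
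\]
Each $Q_j$ is the sum of a linear and a quadratic map. The norms of these maps are at most $c\kappa_\e$ for $Q_1$ and at most $c\kappa_\e^{1/2}$ for $Q_2$.

By \eqref{E:ResW}, there is $R'$ such that $\|w\|_\e\leq R'$ for all admissible solutions with $v\in\mathcal B_R$, once $\kappa_0$ is small. Enlarge $R'$ so that $R'\geq\|A^{-1}\|R+1$, and decrease $\kappa_0$. Then, for $v\in\mathcal B_R$, the map
\[
w\mapsto A^{-1}\bigl(\ell^\e|_{Z_\e}-Q_2(\cE v+w)\bigr)
\]
is a contraction of the closed ball of radius $R'$ in $Z_\e$. Its fixed point $w_\e(v)$ is Lipschitz in $v$ with constant at most one. We set $\cQ_\e(v)=-Q_1(\cE v+w_\e(v))$.
\end{proof}

\section{Difference estimates for the bulk and surface velocities}\label{S:Diff}
In this section $u^\e=\cE v^\e+w^\e$ is the decomposition \eqref{E:Split}.

\begin{proof}[Proof of Theorem \ref{T:All}]
For small $\delta_0$, the bound \eqref{E:Apri} gives $\|u^\e\|_\e\leq c$. By \eqref{E:ResV}, \eqref{E:ResW}, and \eqref{E:F1},
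\begin{equation}\label{E:Three}
\begin{gathered}
\|\cF(v^\e)-F\|_{V^*}\leq c\delta_\e,\qquad \|w^\e\|_\e\leq c(\omega_\e+\kappa_\e),\\
\|\cF_0(v^\e)-F\|_{V^*}\leq c\bigl(\delta_\e+\|\Pi M_\tau u^\e\|_{L^2(\Gamma)}\bigr).
\end{gathered}
\end{equation}
We apply Lemma \ref{L:Loj} to $v^\e$, with $\cG=\cF$ for the first statement and $\cG=\cF_0$ for the second, and conclude by \eqref{E:Transfer}. The last statement follows from Lemma \ref{L:Gen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Reg}]
(i) Near $v$ the map $\cF_0$ is a diffeomorphism with a Lipschitz inverse. Apply Proposition \ref{P:Red} with a radius larger than $R$ and $\|v\|_V+1$. If first $r_0$ and then $\delta_0$ are chosen small, the map $v'\mapsto\cF_0^{-1}(F^\e+\cQ_\e(v'))$, formed with the local inverse, is a contraction of the closed ball $\|v'-v\|_V\leq2r_0$. So \eqref{E:Red} has exactly one solution $v^\e$ in this ball, and $\|v^\e-v\|_V\leq c\delta_\e$.

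The corresponding admissible solution is bounded by \eqref{E:Adm}. It satisfies \eqref{E:Main} with $\theta=1$ by \eqref{E:ResW} and \eqref{E:Transfer}. Conversely, if an admissible solution has $\|M_\tau u^\e-v\|_{H^1(\Gamma)}\leq r_0$, then $\|\cM u^\e-v\|_V\leq2r_0$ by \eqref{E:Adm} and \eqref{E:F1}. This proves uniqueness.

(ii) The claims on $\mathcal O$ and the finiteness of $\cS_0(F)$ are in Lemma \ref{L:Gen}. The solutions from (i) are distinct for small $\delta_0$ by \eqref{E:Main}. By \eqref{E:Adm} and the second statement of Theorem \ref{T:All}, every admissible solution has $M_\tau u^\e$ within $c\delta_\e^\theta$ of $\cS_0(F)$. It is therefore one of the solutions from (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Small}]
Under the present hypotheses $\|u^\e\|_\e^2\leq c\,a_\e(u^\e,u^\e)$, by \cite[Theorem 2.4]{Miu22}. Since $a_\e(u^\e,u^\e)=\ell^\e(u^\e)$, Lemma \ref{L:Force} and \eqref{E:Force} give $\|u^\e\|_\e\leq c$. Hence \eqref{E:Three} holds with $F=gf$. If $\cN\neq\{0\}$, then $\gamma=0$ and (A3) holds, so $\|\Pi M_\tau u^\e\|_{L^2(\Gamma)}\leq c\e$ by \eqref{E:Adm}. Lemma \ref{L:Small} now gives $\|v^\e-v\|_V\leq c\delta_\e$, and we conclude by \eqref{E:Transfer} and \eqref{E:Data}.
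\end{proof}

\section{Proof of Theorem \ref{T:Opt}}\label{S:Opt}
Let $\Gamma=S^2$, so that $n=y$ and $W=-P$. Integrals without a domain are taken over $S^2$. Let $X$ be the space of tangential $H^1$ fields with $\dG z=0$. The Killing fields are $k_a=a\times y$ with $a\in\R^3$, and we write $k=k_{e_3}$. Let $X_0$ be their $L^2$-orthogonal complement in $X$.

\subsection{Sharpness of the power of the thickness}

\begin{proof}[Proof of Theorem \ref{T:Opt}\,(i)]
Fix a smooth $\eta\in X_0\setminus\{0\}$ and let
\[
f^\e=\e^{-1+\alpha/2}\Bigl(\frac r\e-\frac12\Bigr)\bar\eta.
\]
This field is solenoidal by \eqref{E:Div}, tangent to $\Gamma_\e$, and orthogonal to $\cR_g$. It satisfies \eqref{E:Force} and $M_\tau\Pe f^\e=M_\tau f^\e=0$. Admissible solutions exist by \cite[Proposition 5.8]{Miu23}, and $\|u^\e\|_\e\leq c\e^{\alpha/2}$ by \eqref{E:Adm} and Lemma \ref{L:Force}.

Here $J=(1+r)^2$ and $\cE\eta=\mu^{-1}(1+r)\bar\eta$. Thus
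\[
\langle F^\e,\eta\rangle=\frac{\e^{-1+\alpha/2}}{\mu}\int_0^1\Bigl(s-\frac12\Bigr)(1+\e s)^3\,ds\,\|\eta\|_{L^2(\Gamma)}^2=\e^{\alpha/2}\Bigl(\frac14+O(\e)\Bigr)\|\eta\|_{L^2(\Gamma)}^2.
\]
Let $v^\e=\cM u^\e$. By \eqref{E:ResV}, $\langle\cF(v^\e),\eta\rangle\geq c\e^{\alpha/2}$ for small $\e$. As $\eta$ is smooth and $v^\e$ is bounded, an integration by parts gives $|\langle\cF(v^\e),\eta\rangle|\leq c\|v^\e\|_{L^2(\Gamma)}$. Since $\|v^\e-M_\tau u^\e\|_{L^2(\Gamma)}\leq c\e^{1+\alpha/2}$ by \eqref{E:F1}, the claim follows.
\end{proof}

\subsection{Limit solutions of high multiplicity}

\begin{proposition}\label{P:Deg}
Let $m\geq2$. There exist a positive polynomial $g$, a constant $\gamma>0$, smooth fields $f,e\in V$, a solution $v_0\in\cS(gf)$, and $\Lambda\in V^*$ such that
\[
H(v,s)=\bigl(\cF(v)-g(f+se),\ \langle\Lambda,v-v_0\rangle\bigr)
\]
is a diffeomorphism from a neighborhood of $(v_0,0)$ in $V\times\R$ onto a neighborhood of $(0,0)$ in $V^*\times\R$, and
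\[
H^{-1}(0,t)=(v(t),\phi(t)),\qquad \phi(t)=\phi_0t^m+O(|t|^{m+1}),\quad\phi_0>0.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the data.} For $j=2,\dots,m+1$, let
\[
\psi_j=(y_1+iy_2)^j,\quad w_j=n\times\nG\psi_j,\quad \beta_j=\frac{(j-1)(j+2)}{j+1},\quad \nu_j=\nu(j+1).
\]
The functions $\psi_j$ and $y_3\psi_j$ are spherical harmonics of degree $j$ and $j+1$. In particular, the real and imaginary parts of $w_j$ belong to $X_0$. For small $\sigma$ and $q=(q_j)\in\R^m$, set
\[
h=y_3^2+\sum_j\operatorname{Re}(y_3\psi_j),\quad g=1+\sigma^2h,\quad\gamma=\sigma^4,\quad f_q=\sum_jq_j\beta_j\operatorname{Re}w_j.
\]
Multiplication by $g$ maps $V$ onto $X$. For $z,\zeta\in X$, let $\langle\cG_\sigma(z),\zeta\rangle=\langle\cF(z/g),\zeta/g\rangle$. This is analytic in $(\sigma,z)$. The limit equations with force $\sigma f_q+\sigma^3\tau k$, where $\tau\in\R$, read
\begin{equation}\label{E:Gs}
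\langle\cG_\sigma(z),\zeta\rangle=(\sigma f_q+\sigma^3\tau k,\zeta)_\Gamma\quad\text{for all }\zeta\in X,\qquad z=gv.
\end{equation}
We write $z=k_a+\sigma w$ with $a=(a_1,a_2,\lambda)$ and $w\in X_0$.

\emph{Step 2: expansion in $\sigma$.} By \eqref{E:Skew} and its polarization we have $\cG_0(k_a)=0$. Hence, for $\zeta\in X_0$,
\[
\langle\cG_\sigma(k_a+\sigma w),\zeta\rangle=\sigma\langle L_aw,\zeta\rangle+O(\sigma^2),\qquad
L_aw=-2\nu P\dG D_\Gamma(w)+\overline\nabla_{k_a}w+\overline\nabla_wk_a.
\]
For the same reason $\langle L_aw,w\rangle=2\nu\|D_\Gamma(w)\|_{L^2(\Gamma)}^2$. So $L_a\colon X_0\to X_0^*$ is an isomorphism, by \eqref{E:cab} and the Lax--Milgram theorem.

Next, $\nG(k_b/g)=g^{-1}\nG k_b-g^{-2}\nG g\otimes k_b$ and $D_\Gamma(k_b)=0$. Inserting this into $a_g$ and $b_g$, we find
\begin{gather*}
\langle\cG_\sigma(z),k_b\rangle=\sigma^2T(z,k_b)+O(\sigma^4),\\
T(z,k_b)=\int(z\cdot\nG h)(z\cdot k_b)-2\nu\int D_\Gamma(z):\nG h\otimes k_b.
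\end{gather*}
For smooth $z\in X$, integration by parts gives
\begin{equation}\label{E:T}
T(z,k_b)=-\int h\,k_b\cdot\bigl(\overline\nabla_zz-2\nu P\dG D_\Gamma(z)\bigr).
\end{equation}
In particular,
\[
T(k_a,k_b)=\int h\,(a\cdot y)\bigl((b\times a)\cdot y\bigr)=\frac{8\pi}{15}\lambda(b_1a_2-b_2a_1),
\]
because $h-y_3^2$ is orthogonal to polynomials of degree two. This vanishes for all $a$ when $b=e_3$.

We split \eqref{E:Gs} into three parts: we test with $X_0$ and divide by $\sigma$; we test with $k_{e_1}$ and $k_{e_2}$ and divide by $\sigma^2$; and we test with $k$ and divide by $\sigma^3$. By the expansions above, the resulting equations extend analytically to $\sigma=0$, where they become
\begin{equation}\label{E:Sys}
L_aw=f_q\ \text{ in }X_0^*,\qquad \lambda a_1=\lambda a_2=0,\qquad \partial_zT(k_a,k)[w]=\tau\|k\|_{L^2(\Gamma)}^2.
\end{equation}
The first two parts do not contain $\tau$. At $\sigma=0$ and $\lambda\neq0$, their derivative in $(w,a_1,a_2)$ is triangular and invertible. Thus, for any $q^*\in\R^m$, the implicit function theorem determines $(w,a_1,a_2)$ as an analytic function of $(\lambda,q,\sigma)$ near $(1,q^*,0)$. The third part then takes the form $\tau=\Phi(\lambda,q,\sigma)$ with $\Phi$ analytic.

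\emph{Step 3: the function $\Phi$ at $\sigma=0$.} Here $k_a=\lambda k$. On solenoidal fields on $S^2$, the operator $2P\dG D_\Gamma$ is the Hodge Laplacian plus $2$; see \cite[Lemma C.11]{Miu20}. Hence
\[
-2P\dG D_\Gamma(w_j)=(j-1)(j+2)w_j.
\]
Also $[k,w_j]=ijw_j$ and $\overline\nabla_{w_j}k=y_3\,n\times w_j=-y_3\nG\psi_j$. In spherical coordinates with colatitude $\chi$ and longitude $\varphi$,
\[
\nG\psi_j=\frac{j\psi_j}{\sin\chi}(\cos\chi\,e_\chi+ie_\varphi),\qquad \nG y_3=-\sin\chi\,e_\chi,
\]
and these formulas give $(j+1)y_3\nG\psi_j=j\nG(y_3\psi_j)+iw_j$. Since $\overline\nabla_kw_j+\overline\nabla_{w_j}k=[k,w_j]+2\overline\nabla_{w_j}k$, we obtain the pointwise identity
\[
L_{\lambda e_3}w_j=\beta_j(\nu_j+i\lambda)w_j-\frac{2j\lambda}{j+1}\nG(y_3\psi_j).
\]
The solution of the first equation in \eqref{E:Sys} is therefore $w=\sum_jq_j\operatorname{Re}[w_j/(\nu_j+i\lambda)]$, and
\[
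L_{\lambda e_3}w=f_q-\nG p,\qquad p=\sum_j\frac{2jq_j}{j+1}\operatorname{Re}\frac{\lambda\,y_3\psi_j}{\nu_j+i\lambda}.
\]
By \eqref{E:T}, $\partial_zT(\lambda k,k)[w]=-\int h\,k\cdot(f_q-\nG p)$. Moreover, $k\cdot\nG(y_3\psi_j)=ij\,y_3\psi_j$ and $\int h\,y_3\psi_j=\frac12\int y_3^2|\psi_j|^2=:I_j>0$. Thus
\begin{equation}\label{E:Phi}
\|k\|_{L^2(\Gamma)}^2\,\Phi(\lambda,q,0)=-\int h\,k\cdot f_q+\sum_{j=2}^{m+1}\frac{2j^2I_j}{j+1}\,\frac{q_j\lambda^2}{\nu_j^2+\lambda^2}.
\end{equation}

\emph{Step 4: choice of $q$.} We claim that the linear map $q\mapsto(\partial_\lambda^l\Phi(1,q,0))_{l=1}^m$ is invertible. By \eqref{E:Phi},
\[
\Phi(\lambda,q,0)-\Phi(1,q,0)=\frac{P_q(\lambda^2)}{\prod_j(\nu_j^2+\lambda^2)}
\]
for a polynomial $P_q$ of degree at most $m$. If $q$ lies in the kernel, then $P_q$ vanishes to order $m+1$ at $1$, so $P_q=0$. The $\nu_j$ are distinct, so taking residues in \eqref{E:Phi} gives $q=0$. This proves the claim.

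Let $q^*$ be the preimage of $(0,\dots,0,m!)$. By the implicit function theorem, for small $\sigma$ there is $q(\sigma)$ near $q^*$ such that
\[
\Phi(1+t,q(\sigma),\sigma)-\Phi(1,q(\sigma),\sigma)=t^m+O(|t|^{m+1}).
\]
Fix a small $\sigma>0$, put $q=q(\sigma)$, and let
\[
f=\sigma f_q+\sigma^3\Phi(1,q,\sigma)k,\qquad e=k,\qquad \langle\Lambda,v\rangle=\frac{(gv,k)_\Gamma}{\|k\|_{L^2(\Gamma)}^2}.
\]
Let $v_0$ be the solution from Step 2 with $\lambda=1$. Then $\langle\Lambda,v-v_0\rangle=\lambda-1$.

The derivative $H'(v_0,0)$ is block triangular with invertible diagonal blocks. Indeed, the last component of $H$ determines $\lambda$, the first two parts of \eqref{E:Gs} then determine $(w,a_1,a_2)$, and the third part determines $s$. Moreover,
\[
\phi(t)=\sigma^3\{\Phi(1+t,q,\sigma)-\Phi(1,q,\sigma)\},
\]
so $\phi_0=\sigma^3$. Finally, we replace $f$ by $f-\nG\pi$, where $\pi$ is a smooth solution of $\dG(g\nG\pi)=\dG(gf)$, and we do the same for $e$. Then $f,e\in V$, and the functionals $gf,ge\in V^*$ are unchanged.
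\end{proof}

\subsection{Bulk solutions near a degenerate limit solution}

\begin{proof}[Proof of Theorem \ref{T:Opt}\,(ii)]
Take the data of Proposition \ref{P:Deg}. The elements of $\cS(gf)$ near $v_0$ are the points $v(t)$ with $\phi(t)=0$, so $v_0$ is isolated. Since $\gamma>0$, we have $\cN=\{0\}$ and $\cF_0=\cF$. Also $\kappa_\e=\e$.

For $K\in\R$ with $|K|\e\leq1$, consider the force $f^\e=\cE(f+K\e e)$. By Lemma \ref{L:Ext}, $\Pe f^\e=f^\e$ and
\[
\|f^\e\|_{L^2(\Omega_\e)}^2\leq c\e,\qquad \|M_\tau f^\e-f-K\e e\|_{L^2(\Gamma)}\leq c\e,
\]
with $c$ independent of $K$. By Lemma \ref{L:Force} and Proposition \ref{P:Red}, the weak solutions with $\cM u^\e$ near $v_0$ correspond to the solutions of
\begin{equation}\label{E:RedK}
\cF(v)=g(f+K\e e)+\widetilde\cQ_\e(v),
\end{equation}
where the supremum and the Lipschitz constant of $\widetilde\cQ_\e$ are at most $c\e$, again with $c$ independent of $K$.

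Fix a small closed ball around $(v_0,0)$, and then a small $t_0>0$. For $|t|\leq t_0$ and small $\e$, the map $(v,s)\mapsto H^{-1}(\widetilde\cQ_\e(v),t)$ is a contraction of this ball. Its fixed point $(v_\e(t),s_\e(t))$ is continuous in $t$, and
\[
\|v_\e(t)-v(t)\|_V+|s_\e(t)-\phi(t)|\leq c_*\e
\]
with $c_*>0$ independent of $K$. For fixed $K$ and small $\e$, a field $v$ in a fixed neighborhood of $v_0$ solves \eqref{E:RedK} if and only if $v=v_\e(t)$ and $s_\e(t)=K\e$, where $t=\langle\Lambda,v-v_0\rangle$. Let $f_\pm^\e$ be the forces with $K=\pm2c_*$.

For $K=2c_*$ and small $\e$ we have $s_\e(0)<K\e<s_\e(t_0)$. Hence $s_\e(t_\e)=K\e$ for some $t_\e\in(0,t_0)$, and then $c_*\e\leq\phi(t_\e)\leq3c_*\e$. So $t_\e$ is comparable to $\e^{1/m}$. The same is true of $\|v(t_\e)-v_0\|_V$, because $v(\cdot)$ is Lipschitz and $\langle\Lambda,v(t)-v_0\rangle=t$. Let $u^\e$ be the weak solution with $\cM u^\e=v_\e(t_\e)$. By \eqref{E:Adm} and \eqref{E:F1},
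\[
\|M_\tau u^\e-v(t_\e)\|_{H^1(\Gamma)}\leq c\e.
\]
Since $m\geq2$ and $v_0$ is isolated, the two-sided bound follows.

If $m$ is even and $K=-2c_*$, then $s_\e(t)\geq\phi(t)-c_*\e>K\e$ for all $|t|\leq t_0$. Thus \eqref{E:RedK} has no solution in a fixed neighborhood of $v_0$. By \eqref{E:Adm} and \eqref{E:F1}, no weak solution has $M_\tau u^\e$ in a smaller fixed neighborhood.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BrRaRa80}
F.~Brezzi, J.~Rappaz, and P.-A.~Raviart, Finite dimensional approximation of nonlinear problems. Part I: Branches of nonsingular solutions, \emph{Numer. Math.} 36 (1980), 1--25.

\bibitem{ChaDeV79}
J.~G.~Charney and J.~G.~DeVore, Multiple flow equilibria in the atmosphere and blocking, \emph{J. Atmos. Sci.} 36 (1979), 1205--1216.

\bibitem{FoiTem77}
C.~Foias and R.~Temam, Structure of the set of stationary solutions of the Navier--Stokes equations, \emph{Comm. Pure Appl. Math.} 30 (1977), 149--164.

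\bibitem{IfRaSe07}
D.~Iftimie, G.~Raugel, and G.~R.~Sell, Navier--Stokes equations in thin 3D domains with Navier boundary conditions, \emph{Indiana Univ. Math. J.} 56 (2007), 1083--1156.

\bibitem{LewMul11}
M.~Lewicka and S.~M\"uller, The uniform Korn--Poincar\'e inequality in thin domains, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011), 443--469.

\bibitem{Loj59}
S.~{\L}ojasiewicz, Sur le probl\`eme de la division, \emph{Studia Math.} 18 (1959), 87--136.

\bibitem{Miu20}
T.-H.~Miura, Navier--Stokes equations in a curved thin domain, Part III: thin-film limit, \emph{Adv. Differential Equations} 25 (2020), 457--626.

\bibitem{Miu21}
T.-H.~Miura, Navier--Stokes equations in a curved thin domain, Part II: global existence of a strong solution, \emph{J. Math. Fluid Mech.} 23 (2021), Paper No.~7.

\bibitem{Miu22}
T.-H.~Miura, Navier--Stokes equations in a curved thin domain, Part I: uniform estimates for the Stokes operator, \emph{J. Math. Sci. Univ. Tokyo} 29 (2022), 149--256.

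\bibitem{Miu23}
T.-H.~Miura, Approximation of a solution to the stationary Navier--Stokes equations in a curved thin domain by a solution to thin-film limit equations, arXiv:2308.04750 (2023).

\bibitem{Miu25}
T.-H.~Miura, Difference estimate for weak solutions to the Navier--Stokes equations in a thin spherical shell and on the unit sphere, arXiv:2507.06630 (2025).

\bibitem{RauSel93}
G.~Raugel and G.~R.~Sell, Navier--Stokes equations on thin 3D domains. I. Global attractors and global regularity of solutions, \emph{J. Amer. Math. Soc.} 6 (1993), 503--568.

\bibitem{Sim83}
L.~Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, \emph{Ann. of Math.} 118 (1983), 525--571.

\bibitem{Sma65}
S.~Smale, An infinite dimensional version of Sard's theorem, \emph{Amer. J. Math.} 87 (1965), 861--866.

\bibitem{TemZia97}
R.~Temam and M.~Ziane, Navier--Stokes equations in thin spherical domains, \emph{Contemp. Math.} 209 (1997), 281--314.

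\bibitem{WanBra26}
Z.-W.~Wang and S.~L.~Braunstein, Boundary conditions select the viscous operator on Riemannian hypersurfaces: formal analysis and rigorous thin-shell limits, arXiv:2605.20589 (2026).

\end{thebibliography}

\end{document}
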